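# Lower Tail Large Deviations of KPZ Growth in Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that the lattice KPZ interface in dimension $d\ge3$, that is, the free energy field of the directed polymer, grows too slowly. Reducing the growth velocity by $\delta$ has a cost $\Phi(\delta)$ per unit of space-time volume. We find the order of vanishing of $\Phi$ in the entire weak disorder phase. If $p$ is the upper tail exponent of the partition function, then $\Phi(\delta)=\delta^{\alpha+o(1)}$ with $\alpha=\max\{2,p/(p-1)\}$. Beyond the $L^2$ phase the lower tail is non-Gaussian. Its exponent varies continuously with the temperature and equals $1+d/2$ at the roughening transition.

When $p>1+2/d$, we determine the logarithm of the lower tail probability up to constant factors, uniformly in the time, the width of the region and the depth of the deviation. This includes the hard wall probability of the stationary interface. The proofs combine a Janson-type inequality with a multiscale construction.

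## 1. Introduction

### 1.1. The model and main results

The directed polymer in a random environment goes back to Huse and Henley [HH85]. Its free energy is a standard lattice version of the Kardar–Parisi–Zhang (KPZ) equation. Fix $d\ge3$ and $\beta>0$. Let $\omega(t,x)$, $(t,x)\in\mathbb Z\times\mathbb Z^d$, be i.i.d. non-constant random variables with $\mathbb Ee^{u|\omega|}<\infty$ for all $u$, and put $\xi=e^{\beta\omega}/\mathbb Ee^{\beta\omega}$. The height function with flat initial condition is defined by
$$
\mathfrak h(0,x)=0,\qquad \mathfrak h(t+1,x)=\log\Big(\frac1{2d}\sum_{y\sim x}\xi(t,y)e^{\mathfrak h(t,y)}\Big).
$$

Let $S$ be a simple random walk, started from $x$ at time $s$ under $\mathbf E_{s,x}$. The partition functions are
$$
Z_{s,t}(x,y)=\mathbf E_{s,x}\Big[\prod_{k=s+1}^t\xi(k,S_k);\,S_t=y\Big],\qquad Z_{s,t}(x)=\sum_yZ_{s,t}(x,y),\qquad W_n(x)=Z_{0,n}(x).
$$
By time reversal, the field $\mathfrak h(T,\cdot)$ has the law of $\log W_T(\cdot)$. The martingale $W_n=W_n(0)$ has a limit $W_\infty$, and *weak disorder* means that $W_\infty>0$ almost surely. In that case the interface has velocity zero, and it converges in law to the stationary field $\mathfrak h(\infty,\cdot):=\log W_\infty(\cdot)$.

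Weak disorder holds exactly for $\beta\le\beta_c$, where $\beta_c\in(0,\infty]$ is the roughening transition [CY06, JL24a, JL25]. **We assume weak disorder throughout.** The upper tail of the height is then governed by
$$
p=p(\beta):=\sup\{q:\ \sup_n\mathbb EW_n^q<\infty\}\in[1+\tfrac2d,\infty).
$$
Indeed, Junk and Lacoin [JL24b] proved that $\mathbb P(\mathfrak h(\infty,0)>s)\asymp e^{-ps}$ for $s\ge0$.

The $L^2$ phase $\{p>2\}$ is an interval $\beta<\beta_2$. When the thresholds are finite, $\beta_2<\beta_c$, and $p$ decreases continuously on $[\beta_2,\beta_c]$ from $2$ to $1+2/d$ [Jun23, Corollaries 1.3 and 1.4].

Our subject is the lower tail. With $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$, let
$$
\mathcal L(R,T,s):=\{\mathfrak h(T,x)\le-s\ \text{ for all }x\in\Lambda_R\}.
$$
For $\delta\in(0,1]$ define
$$
\varphi(\delta):=\begin{cases}\delta^2,&p>2,\\ \delta^2/\log(e/\delta),&p=2,\\ \delta^{p/(p-1)},&p<2,\end{cases}
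\qquad\qquad \alpha:=\max\Big\{2,\frac p{p-1}\Big\}.
$$
Fix $\delta_0>0$ with $\mathbb P(\log\xi\le-\delta_0)>0$. Our first result describes the volume-order rate function near its zero.

**Theorem 1.1.** *For $\delta\in(0,\delta_0)$ the limit*
$$
\Phi(\delta):=\lim_{T\to\infty}\lim_{R\to\infty}-\frac1{T|\Lambda_R|}\log\mathbb P\big(\mathcal L(R,T,\delta T)\big)
$$
*exists. The function $\Phi$ is finite, positive, non-decreasing and convex, and*
$$
\lim_{\delta\downarrow0}\frac{\log\Phi(\delta)}{\log\delta}=\alpha .
$$
*In particular, the exponent is $1+d/2$ at $\beta=\beta_c$. If $p>1+2/d$, then $\Phi(\delta)\asymp\varphi(\delta)$ as $\delta\downarrow0$.*

Outside the $L^2$ phase, the exponents of the two tails are therefore Hölder conjugates: $1/p+1/\alpha=1$. Our second result covers all scales at once.

**Theorem 1.2.** *Suppose that $p>1+2/d$. There exist $c_0,C,N_0>0$ with the following property. Let $R\in\mathbb N$ and $T\in\mathbb N\cup\{\infty\}$ satisfy $N:=R\wedge T\ge N_0$, and let $0\le s\le c_0N$. Put*
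$$
\sigma:=s+\log N,\qquad \tau:=T\wedge\frac{R^2}{\sigma},\qquad \mathcal E=\mathcal E(R,T,\sigma):=R^d\,\tau\,\varphi(\sigma/\tau).
$$
*Then*
$$
e^{-C\mathcal E}\le\mathbb P\big(\mathcal L(R,T,s)\big)\le e^{-\mathcal E/C}.
$$

The hypothesis $p>1+2/d$ holds for every $\beta<\beta_c$ if $\omega$ has finite support [Jun23, Corollary 1.5]. The same is true if $\omega$ is Gaussian. In that case, for $\beta'<\beta$, the partition function at $\beta'$ is the image of the one at $\beta$ under the Ornstein–Uhlenbeck operator with correlation $\beta'/\beta$. Hypercontractivity then shows that $\beta^2(p(\beta)-1)$ is non-increasing.

Taking $T=\infty$ and $s=0$ gives the hard wall probability.

**Corollary 1.3.** *If $p>1+2/d$, then as $R\to\infty$,*
$$
-\log\mathbb P\big(\mathfrak h(\infty,\cdot)\le0\text{ on }\Lambda_R\big)\asymp
\begin{cases}R^{d-2}(\log R)^3,&p>2,\\ R^{d-2}(\log R)^2,&p=2,\\ R^{\,d-\frac2{p-1}}(\log R)^{\frac{p+1}{p-1}},&p<2.\end{cases}
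$$

For the lattice free field, the corresponding order is $R^{d-2}\log R$ [BDZ95]. Here the capacity exponent drops below $d-2$ beyond the $L^2$ phase, and it tends to $0$ as $p\downarrow1+2/d$.

In one spatial dimension, lower tail rate functions of KPZ models have been obtained from exact formulas; see for instance [Joh00, Tsa22]. Our starting point is the work of Das, Liao and Mucciconi [DLM24]. They established a convex volume-order rate function for the stochastic six-vertex model, and they proposed general growth processes in arbitrary dimension as a next step. No exact formula is available there. We ask for the behavior of the rate function near its zero, which is the part that should be governed by the fluctuation theory.

The speed of volume-order deviations is known for percolation and polymer models [Kes86, CZ03, Ben09, CGM09]. The existence of a rate function in planar first passage percolation was proved in [BGS21]. These works treat a deviation of fixed size.

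In the $L^2$ phase, spatial averages of $\mathfrak h$ have Edwards–Wilkinson fluctuations [LZ22]. For Gaussian environments in that phase, a Gaussian bound on the one-point lower tail appears in [CH02]. Both facts suggest a quadratic rate function.

Beyond the $L^2$ phase, the closest works are those of Junk and Lacoin. They give the fluctuation exponent of spatial averages [Jun22], the local limit theorem [Jun23] and the upper tail [JL24b]. We use the last two as inputs. To our knowledge, neither the order of $\Phi$ nor that of the hard wall probability was known for any $\beta\ge\beta_2$.

We do not treat strong disorder. We also do not identify leading constants, or the subpolynomial correction when $p=1+2/d$.

### 1.2. Proof ideas

#### 1.2.1. Slowing the interface down

Suppose that $p<2$. The field $e^{\mathfrak h}$ has short-lived bursts, and bursts of mass $K$ have space-time density of order $K^{-p}$. Such rare large values were shown to dominate spatial averages in [Jun22]. Forbidding them costs $K^{-p}$ per unit volume and removes mass at rate $K^{1-p}$. Setting $\delta=K^{1-p}$ gives the cost $\delta^{p/(p-1)}$.

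We implement this by an exponential tilt in small independent cells. The tilted measure can be analyzed with a first moment.

#### 1.2.2. No strategy is cheaper

We bound the Laplace transform of a sum of partition functions in terms of the upper tail of $W_n$. The argument follows Janson's proof of his lower tail inequality [Jan90]: differentiate the Laplace transform, then remove the tilt with the Harris inequality. It shows that a parabolic block of side $\ell$ transmits mass except with probability $\exp(-c\ell^{d+2}\varphi(\ell^{-2}))$.

As in the classical arguments [Kes86, CZ03], we then compare many routes through the environment. One scale does not suffice, because a single bad block can destroy a great deal of mass. We cross bad blocks using smaller ones. The resulting cost is summable over scales when $\alpha<1+d/2$. For $\alpha=1+d/2$ we use a separate restart argument, which loses a logarithm.

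### Outline

Section 2 contains the inputs and the Laplace transform bound. Sections 3 and 4 prove lower and upper bounds on the probabilities, and can be read in either order. Section 5 deduces the theorems. Appendix A contains some routine estimates.

### Notation and conventions

The constants $c,C$ may depend on $d$, $\beta$ and the law of $\omega$, and may change from line to line. We identify $\mathfrak h(T,\cdot)$ with $\log W_T(\cdot)$. The $\sigma$-algebra $\mathcal F_t$ is generated by the weights up to time $t$, and $\mathsf P_n(y)$ is the $n$-step transition probability of $S$. A site is *even* if its coordinate sum is even. We write $\psi(u)=u\wedge u^2$.

## 2. Laplace transform bounds for partition functions

We first record the facts about weak disorder that we use. We then turn the upper tail of $W_n$ into a lower tail bound for sums of partition functions.

### 2.1. Estimates in weak disorder

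**Proposition 2.1.**

(a) ([JL24b, Theorem 2.1]) *For $u\ge1$,*
$$
\mathbb P(W_\infty>u)\asymp\mathbb P(\sup_nW_n>u)\asymp\mathbb P(\sup_{n,y}Z_{0,n}(0,y)>u)\asymp u^{-p}.
$$

(b) ([CY06, Theorem 1.2]) *Weight the $n$-step walk from the origin by $W_n^{-1}\prod_{k=1}^n\xi(k,S_k)$. The law of the diffusively rescaled path converges weakly, in probability, to that of a non-degenerate Brownian motion.*

(c) ([Jun23, Theorem 1.1(i) and Corollary 1.6]) *Let $1+2/d<q<p\wedge2$. When $\mathsf P_n(y)>0$, write $Z_{0,n}(0,y)=\mathsf P_n(y)W_n^y\,\xi(n,y)$. For some $c>0$, the norms $\|W_n^y\|_q$ are bounded over all $n$ and $|y|\le cn$. Moreover, $\|W_n^y-W_rW_r'\|_q\to0$ as $r\to\infty$, uniformly in $n\ge r^5$ and $|y|\le n^{5/8}$. Here $W_r'$ is the backward partition function of length $r$ from $(n,y)$, which has the law of $W_r$.*

For $\lambda\in(0,1]$, let $\Psi(\lambda)$ equal $\lambda^2$, $\lambda^2\log(e/\lambda)$ or $\lambda^p$ according as $p>2$, $p=2$ or $p<2$. The next lemma is proved in Appendix A.

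**Lemma 2.2.**

(a) *For $\lambda\in(0,1]$ we have $\sup_n\mathbb E\psi(\lambda W_n)\le C\Psi(\lambda)$.*

(b) *If $1+2/d<q<p\wedge2$, then for all $n\ge1$,*
$$
\sup_y\|Z_{0,n}(0,y)\|_q\le C_qn^{-d/2},\qquad\sum_y\|Z_{0,n}(0,y)\|_q\le C_q.
$$

(c) *If $p>1+2/d$, then for each $\epsilon>0$ there is $a>0$ such that $\mathbb P(Z_{0,n}(0,y)<an^{-d/2})\le\epsilon$ for all large even $n$ and all even $y$ with $|y|_\infty\le4\sqrt n$.*

Set $g(\delta)=\varphi(\delta)/\delta$, so that $g(1)=1$ and $\mathcal E=R^d\sigma g(\sigma/\tau)$. Whenever $p>1+2/d$, we fix $\bar\alpha\in(\alpha,1+d/2)$ and put $\gamma=d+2-2\bar\alpha>0$. Directly from the definitions, for $0<\delta'\le\delta\le1$,
$$
\delta\le\frac{\Psi(g(\delta))}{g(\delta)}\le2\delta,\qquad c\Big(\frac{\delta'}\delta\Big)^{\bar\alpha-1}\le\frac{g(\delta')}{g(\delta)}\le\frac{\delta'}\delta. \tag{2.1}
$$
Consequently, for $1\le\sigma\le N$,
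$$
N\le\tau\le R^2,\qquad \mathcal E\ge R^dg(R^{-2})\ge cR^\gamma. \tag{2.2}
$$

### 2.2. A Janson-type inequality

Call $X$ a *positive polynomial* if it is a polynomial in finitely many weights $\xi_z$, affine in each, with non-negative coefficients. Order the sites by time, breaking ties arbitrarily. Let $\partial_zX=\partial X/\partial\xi_z$, and let $\bar\partial_zX$ be its conditional expectation given the weights that precede $z$. Let $\mathbb P_\lambda$ be the probability measure with density proportional to $e^{-\lambda X}$, and write $H$ for relative entropy.

**Lemma 2.3.** *For every positive polynomial $X$ and every $\lambda>0$,*
$$
\log\mathbb Ee^{-\lambda(X-\mathbb EX)}+H(\mathbb P_\lambda|\mathbb P)=\lambda(\mathbb EX-\mathbb E_\lambda X)\le C\sum_z\mathbb E\psi(\lambda\bar\partial_zX).
$$
*Both terms on the left are non-negative.*

*Proof.* The identity follows from the definition of $H$, and the non-negativity from Jensen's inequality.

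Put $\chi(u)=1-\mathbb E[\xi e^{-u\xi}]/\mathbb Ee^{-u\xi}\le1$. For $0\le u\le1$,
$$
\chi(u)=\frac{\mathbb E[(1-\xi)(e^{-u\xi}-e^{-u})]}{\mathbb Ee^{-u\xi}}\le eu\operatorname{Var}\xi .
$$
Thus $\chi(u)\le C(u\wedge1)$ for all $u\ge0$.

The martingale decomposition of $X$ is $X-\mathbb EX=\sum_z(\xi_z-1)\bar\partial_zX$. Under $\mathbb P_\lambda$, the conditional mean of $\xi_z$ given all other weights is $1-\chi(\lambda\partial_zX)$. Hence
$$
\mathbb EX-\mathbb E_\lambda X\le C\sum_z\mathbb E_\lambda\big[\bar\partial_zX\,(\lambda\partial_zX\wedge1)\big].
$$
Each integrand is increasing in the weights, while the density of $\mathbb P_\lambda$ is decreasing. By the Harris inequality, we may replace $\mathbb E_\lambda$ by $\mathbb E$. Conditional Jensen then lets us replace $\partial_zX$ by $\bar\partial_zX$. Multiplying by $\lambda$ finishes the proof. $\square$

Suppose that $X$ is the total weight of a finite set of paths, all starting at time $s$ and of a common length. For $z=(t,y)$ we have $\bar\partial_zX\le\sum_xZ_{s,t}(x,y)/\xi_z$. By time reversal,
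$$
\bar\partial_zX\ \text{ is stochastically dominated by }\ W_{t-s-1}. \tag{2.3}
$$

The next lemma passes from a sum to its individual terms.

**Lemma 2.4.** *Let $Y_1,\dots,Y_n$ be positive polynomials with sum $X$. Suppose that $\mathbb P(Y_i<2a)\le\epsilon/4$ for all $i$. Let $\mathcal B$ be the event that $Y_i<a$ for at least $\epsilon n$ indices. Then for every $\lambda>0$,*
$$
\log\mathbb P(\mathcal B)\le-\tfrac12\lambda a\epsilon n+C\sum_z\mathbb E\psi(\lambda\bar\partial_zX).
$$

*Proof.* Assume that $\mathbb P(\mathcal B)>0$, and write $Y_i=(Y_i\vee2a)-(2a-Y_i)_+$. Since $\mathcal B$ is decreasing, the Harris inequality gives
$$
\mathbb E[Y_i\vee2a\mid\mathcal B]\le\mathbb E[Y_i\vee2a]\le\mathbb EY_i+a\epsilon/2.
$$
On $\mathcal B$ we have $\sum_i(2a-Y_i)_+\ge a\epsilon n$. Hence $\mathbb E[X\mid\mathcal B]\le\mathbb EX-a\epsilon n/2$. By Jensen's inequality, $\mathbb Ee^{-\lambda(X-\mathbb EX)}\ge\mathbb P(\mathcal B)e^{\lambda a\epsilon n/2}$. Now apply Lemma 2.3. $\square$

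## 3. Lower bounds for the lower tail probabilities

In Section 3.1 we reduce the lower bound to the loss of mass produced by tilting one cell. In Section 3.2 we estimate that loss.

### 3.1. Tilting the environment

For $m\in\mathbb N$, let $X^{(m)}=\sum_{x\in\Lambda_{2m}}W_m(x)$. It depends only on the weights in the *cell* $(0,m]\times\Lambda_{3m}$, whose spatial side is $L=6m+1$. With $\mathbb P_\lambda$ the tilt by $X^{(m)}$, define
$$
\Delta(m,\lambda):=\frac{\mathbb EX^{(m)}-\mathbb E_\lambda X^{(m)}}{mL^d}.
$$

**Lemma 3.1.** *Let $\lambda\in(0,1]$ and $R\ge m$, and let $t\le T<\infty$ be a positive multiple of $m$. If*
$$
|\Lambda_R|\,e^s\big(e^{-t\Delta(m,\lambda)}+2de^{-R^2/(2t)}\big)\le\tfrac12, \tag{3.1}
$$
*then $-\log\mathbb P(\mathcal L(R,T,s))\le CR^dt\,\Psi(\lambda)+2$.*

*Proof.* Divide $(0,t]\times\mathbb Z^d$ into slabs of duration $m$. Tile each slab periodically by cells, using independent uniform spatial shifts for different slabs. Let $\mathbb Q'$ be the law obtained by tilting every cell independently and then averaging over the shifts. Define $\mathbb Q$ in the same way, but tilting only the cells that meet $(0,t]\times\Lambda_{2R}$. By the Harris inequality, neither operation increases the expected weight of any path.

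In each cell, the starting points in the translate of $\Lambda_{2m}$ lose a total expected mass $mL^d\Delta$. Averaging over the shift gives $\mathbb E_{\mathbb Q'}W_m(x)\le1-m\Delta$ for every $x$. The slabs are independent, so $\mathbb E_{\mathbb Q'}W_t(x)\le e^{-t\Delta}$.

Paths that stay in $\Lambda_{2R}$ up to time $t$ have the same expected weight under $\mathbb Q$ and $\mathbb Q'$. We bound the remaining paths by Azuma's maximal inequality. For $x\in\Lambda_R$ this gives
$$
\mathbb E_{\mathbb Q}W_T(x)=\mathbb E_{\mathbb Q}W_t(x)\le e^{-t\Delta}+2de^{-R^2/(2t)}.
$$
By Markov's inequality and (3.1), $\mathbb Q(\mathcal L)\ge1/2$.

By Lemma 2.3, (2.3) and Lemma 2.2(a), each tilted cell has relative entropy at most $CmL^d\Psi(\lambda)$. Convexity of the entropy gives $H(\mathbb Q|\mathbb P)\le CR^dt\Psi(\lambda)$. The claim follows from the entropy inequality $-\mathbb Q(\mathcal L)\log\mathbb P(\mathcal L)\le H(\mathbb Q|\mathbb P)+\log2$. $\square$

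### 3.2. The loss of mass

Write $X=X^{(m)}$ and $M=\mathbb EX=|\Lambda_{2m}|$. We have
$$
\mathbb EX-\mathbb E_\lambda X=\frac{\mathbb E[(X-M)(e^{-\lambda M}-e^{-\lambda X})]}{\mathbb Ee^{-\lambda X}}.
$$
The integrand in the numerator is non-negative, and the denominator is at most one. Therefore, if $\lambda M\le1$,
$$
\Delta(m,\lambda)\ge\frac c{\lambda m^{d+1}}\,\mathbb E[\psi(\lambda X);X\ge2M]. \tag{3.2}
$$

To obtain a sharp bound, we need the probability of a burst to be proportional to the volume of the cell.

**Lemma 3.2.** *Suppose that $1+2/d<p\le2$, and fix $A>d$. There is $c>0$ such that, for all large $m$ and $M\le u\le m^A$,*
$$
\mathbb P(X>u/2)\ge cm^{d+1}u^{-p}.
$$

*Proof.* Choose $q\in(1+2/d,p)$ so close to $p$ that $(p-q)A<\iota:=d(q-1)/2-1$. By Lemma 2.2(b),
$$
\sum_y\mathbb EZ_{0,n}(0,y)^q\le Cn^{-1-\iota}. \tag{3.3}
$$
Reveal the weights one at a time. Burkholder's inequality, the subadditivity of $x\mapsto x^{q/2}$ and (3.3) give $\mathbb E|W_\infty-W_n|^q\le Cn^{-\iota}$. For $n\ge m/3$, Proposition 2.1(a) then yields
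$$
\mathbb P(W_n>u)\ge\mathbb P(W_\infty>2u)-Cu^{-q}m^{-\iota}\ge cu^{-p}.
$$

Let $F(t,y)=\sum_{x\in\Lambda_{2m}}Z_{0,t}(x,y)$ and $X_t=\sum_yF(t,y)$. Then $(X_t)$ is a martingale with $X_m=X$. For $y\in\Lambda_m$ and $m/2\le t\le m$, the variable $F(t,y)$ is a product of independent copies of $\xi$ and $W_{t-1}$. Hence the expected number of pairs $(t,y)$ with $t\le m$ and $F(t,y)>u$ is at least $cm^{d+1}u^{-p}$.

Let $\vartheta\ge1$ be the first time at which $X_t>u$. No such pair occurs before $\vartheta$. By Minkowski's inequality and (3.3), on $\{\vartheta\le m\}$,
$$
\mathbb E\Big[\sum_{t\ge\vartheta}\sum_yF(t,y)^q\,\Big|\,\mathcal F_\vartheta\Big]\le CX_\vartheta^q .
$$
Comparing the two estimates, we get
$$
\mathbb E[X_\vartheta^q;\vartheta\le m]\ge cm^{d+1}u^{q-p}. \tag{3.4}
$$

Next we bound the overshoot. Put $f_{t,y}=F(t,y)/\xi(t,y)=\bar\partial_{(t,y)}X$, so that $\sum_yf_{t,y}=X_{t-1}$. On $\{\vartheta\ge t\}$, independence of the weights and the Cauchy–Schwarz inequality give
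$$
\mathbb E[(X_t-X_{t-1})^4\mid\mathcal F_{t-1}]\le C\Big(\sum_yf_{t,y}^2\Big)^2\le Cu\sum_y(f_{t,y}\wedge u)^3 .
$$
By (2.3), $\mathbb E(f_{t,y}\wedge u)^3\le Cu^{3-p}$. If $X_\vartheta>Ku$ with $K\ge2$, then $X_\vartheta\le2(X_\vartheta-X_{\vartheta-1})$. Therefore
$$
\mathbb E[X_\vartheta^q;\vartheta\le m,\ X_\vartheta>Ku]\le C(Ku)^{q-4}m^{d+1}u^{4-p}=CK^{q-4}m^{d+1}u^{q-p}.
$$
For a large constant $K$, this is at most half the right side of (3.4). Thus $\mathbb P(\vartheta\le m)\ge cm^{d+1}u^{-p}$.

Finally, on $\{\vartheta\le m\}$ we have $\mathbb E[X\mid\mathcal F_\vartheta]=X_\vartheta$ and $\mathbb E[X^q\mid\mathcal F_\vartheta]\le CX_\vartheta^q$. The Paley–Zygmund inequality gives $\mathbb P(X>u/2\mid\mathcal F_\vartheta)\ge c$ on that event. $\square$

**Proposition 3.3.** *Suppose that $p>1+2/d$. There is $c_1\in(0,1)$ such that, for every small $\delta$, some $m\le\delta^{-1/2}$ satisfies $\Delta(m,g(\delta))\ge c_1\delta$.*

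*Proof.* Let $\lambda=g(\delta)$. If $p>2$, take $m=1$ and use $\mathbb EX-\mathbb E_\lambda X=\lambda\operatorname{Var}X+o(\lambda)$.

If $p\le2$, take $m=\lfloor\lambda^{-1/(4d)}\rfloor$. By (2.1), $m\le C\delta^{-1/8}$. For small $\delta$ we also have $2M\le\lambda^{-1/2}$ and $2/\lambda\le m^{5d}$. Hence (3.2) and Lemma 3.2 give
$$
\Delta(m,\lambda)\ge\frac c\lambda\int_{\lambda^{-1/2}}^{\lambda^{-1}}\lambda^2u^{1-p}\,du\ge c\,\frac{\Psi(\lambda)}\lambda\ge c\delta.\qquad\square
$$

At the endpoint $p=1+2/d$, a cruder estimate is enough.

**Proposition 3.4.** *Let $p'>p$. There exist $u>1$, $r\in\mathbb N$ and $c>0$ such that, for all large $i$,*
$$
\Delta(ir,u^{-i})\ge c\,i^{-d-1}u^{i(1-p')}.
$$

*Proof.* By Proposition 2.1(a), we can choose first $u$ and then $r$ so that
$$
\mathbb P\big(\max_{n\le r,\,y}Z_{0,n}(0,y)>u\big)\ge u^{-p'}.
$$
Restart from the first point at which the level $u$ is exceeded, and iterate. With $K=u^i$ and $m=ir$, this gives $\mathbb P(\max_{n\le m}W_n>K)\ge K^{-p'}$. By optional stopping,
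$$
\mathbb E[X;X\ge K/2]\ge\mathbb E(W_m-K/2)_+\ge K^{1-p'}/2.
$$
For large $i$ we have $K\ge4M$, so (3.2) applies with $\lambda=1/K$. $\square$

## 4. Upper bounds for the lower tail probabilities

Sections 4.1 and 4.2 prove the sharp upper bound. In them we assume that $p>1+2/d$, we fix $T<\infty$, and **we replace all weights after time $T$ by $1$**. No constant depends on $T$. Define $U(t,x)=Z_{t,t\vee T}(x)$. Then $U(0,\cdot)=W_T(\cdot)$, and for $s\le t$,
$$
U(s,x)=\sum_yZ_{s,t}(x,y)U(t,y).
$$
Section 4.3 gives the bound needed when $p=1+2/d$.

### 4.1. Good blocks

A *cube of scale $j$* is a set $B=\ell k+[0,\ell)^d$ with $\ell=2^j$ and $k\in\mathbb Z^d$. For odd $K$, let $KB$ be the concentric half-open cube of side $K\ell$. A *block* $b$ of scale $j$ consists of such a cube and a time interval $(s,t]$ of length $\ell^2$.

The *pairs* of $b$ are the pairs of even sites $(x,y)\in B\times7B$. There are $7^d\ell^{2d}/4$ of them. Let $Z^b(x,y)$ be the contribution to $Z_{s,t}(x,y)$ of the paths that stay in $K_0B$, where $K_0\ge7$ is an odd constant.

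Set $\epsilon=2^{-d-3}7^{-d}$. Given a constant $a\in(0,1)$, define the *defect* $D_b$ as the least $D\ge0$ such that at most a fraction $\epsilon$ of the pairs satisfy $Z^b(x,y)<ae^{-D}\ell^{-d}$. The block is *bad* if $D_b>0$. Put
$$
A_j:=2^{jd}g(4^{-j})\ge c2^{\gamma j},\qquad V_j:=7^d2^{j(d+2)},\qquad\zeta:=d+2-2\alpha>0 .
$$

**Lemma 4.1.** *There exist $a$, $K_0$, $c_2>0$ and $j_*\ge2$ such that the following hold.*

(a) *For every block of scale $j\ge j_*$, we have $\mathbb P(D_b>0)\le e^{-2c_2A_j}$ and $\mathbb Ee^{2D_b/V_j}\le C$.*

(b) *For each $\zeta'\in(0,\zeta)$ there is $c>0$ such that, for all $t\ge0$ and $\rho\ge1$,*
$$
\mathbb P\big(\#\{y\in\Lambda_\rho:U(t,y)<a\}\ge\epsilon|\Lambda_\rho|\big)\le e^{-c\rho^{\zeta'}}.
$$

*Proof.* (a) Consider first the unmodified environment. Split a path at half time, and reverse it if it leaves $K_0B$ during the second half. This gives
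$$
\mathbb E[Z_{s,t}(x,y)-Z^b(x,y)]\le C\ell^{-d}e^{-c(K_0-7)^2}.
$$
By Lemma 2.2(c) and Markov's inequality, we can choose $a$ and then $K_0$ so that $\mathbb P(Z^b(x,y)<4a\ell^{-d})\le\epsilon/8$ for all pairs and all large $j$.

Setting the weights after time $T$ to $1$ replaces $Z^b$ by $\mathbb E[Z^b\mid\mathcal F_T]$. For any $Y\ge0$ and $u>0$, we have $\mathbb P(\mathbb E[Y\mid\mathcal F_T]<u/2)\le2\mathbb P(Y<u)$. So Lemma 2.4 applies in the modified environment, with threshold $a\ell^{-d}$. Together with (2.3) and Lemma 2.2(a), it gives
$$
\log\mathbb P(D_b>0)\le-c\lambda\ell^d+C\ell^{d+2}\Psi(\lambda),\qquad\lambda\in(0,1].
$$
Take $\lambda=g(c'\ell^{-2})$ with $c'$ small. The first claim follows from (2.1).

For large $j$, every pair is joined by a path inside $7B$. Hence $D_b$ is at most the sum of $\log(2d)+|\log\xi_z|$ over the $V_j$ sites of $(s,t]\times7B$. Jensen's inequality gives the second claim.

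(b) Decrease $a$ so that $\mathbb P(\inf_nW_n<2a)\le\epsilon/4$. This preserves (a). Define $q$ by $d-2/(q-1)=\zeta'$, so that $1+2/d<q<p\wedge2$. Let $X=\sum_{y\in\Lambda_\rho}U(t,y)$.

By Lemma 2.2(b), the norms $\|\bar\partial_zX\|_q$ at time $t+n$ have sum at most $C\rho^d$ and maximum at most $C(1\wedge\rho^dn^{-d/2})$. Since $\psi(u)\le u^q$,
$$
\sum_z\mathbb E\psi(\lambda\bar\partial_zX)\le C\lambda^q\rho^d\sum_{n\ge1}(1\wedge\rho^dn^{-d/2})^{q-1}\le C\lambda^q\rho^{d+2}.
$$
Apply Lemma 2.4 with $\lambda=c'\rho^{-2/(q-1)}$ and $c'$ small. $\square$

Say that $U(t,\cdot)$ *has level $u$ on a cube* if $U(t,x)\ge u$ for at least half of the even sites $x$ of that cube. Let $C_1=\log(2^{d+3}/a)$.

**Lemma 4.2.** *Let $b$ be a block of scale $j\ge j_*$, with cube $B$ and interval $(s,t]$. Let $B'\subset7B$ be a cube of scale at least $j-1$. If $U(t,\cdot)$ has level $u$ on $B'$, then $U(s,\cdot)$ has level $ue^{-C_1-D_b}$ on $B$.*

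*Proof.* Let $G$ be the set of even sites of $B'$ at which $U(t,\cdot)\ge u$. Then $|G|\ge2^{-d-2}\ell^d$. Call a pair *deficient* if $Z^b(x,y)<ae^{-D_b}\ell^{-d}$.

There are at most $2^{-d-5}\ell^{2d}$ deficient pairs. So at most $\ell^d/4$ of the $\ell^d/2$ even sites $x\in B$ form deficient pairs with more than half of $G$. Every other even $x\in B$ satisfies $U(s,x)\ge2^{-d-3}ae^{-D_b}u$. $\square$

### 4.2. Crossing the bad blocks

**Proposition 4.3.** *Fix $\epsilon_0\in(0,1)$. There exist $c,c_3,N_0>0$ with the following property. Suppose that $N=R\wedge T\ge N_0$ and $\frac12\log N\le\sigma\le c_3N$. Then, with probability at least $1-e^{-c\mathcal E(R,T,\sigma)}$,*
$$
\#\{x\in\Lambda_R:W_T(x)\ge e^{-\epsilon_0\sigma}\}\ge R^d/8 .
$$

*Proof.* The small constant $\epsilon_1>0$ will be fixed in Step 4. We take $N_0$ large depending on it.

**Step 1. A family of curves.** Let $n=\lceil\epsilon_1\sigma\rceil\le\sigma$, and let $J_0$ be the least integer with $n4^{J_0}\ge\tau$. By (2.2), $4^{J_0}\ge1/c_3$, so we may assume that $J_0$ is large. For large $N_0$ we also have $2^{J_0}\le R/2$.

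If $\tau=T$, put $J_1=J_0$. If $\tau<T$, then $\tau=R^2/\sigma$ and $N=R$. In this case let $J_1$ be the least integer with
$$
2^{J_1}\ge R^{1+\epsilon_1}\sigma^{4\alpha/\zeta}. \tag{4.1}
$$
Here $2^{J_0}\ge R/\sigma$ and $\log R\le2\sigma$, so $J_1-J_0\le4\epsilon_1\sigma$ for large $N_0$.

Let $\nu=2(\bar\alpha-1)/d<1$. Starting from time $0$, lay down consecutive *phases* $J=J_0,\dots,J_1$. Phase $J$ consists of
$$
5+\lfloor n2^{-(1-\nu)(J-J_0)}\rfloor
$$
*top intervals*, each of length $4^J$. Let $t_*\ge\tau$ be the end of the last phase. The total number $n_*$ of top intervals satisfies
$$
n_*\le C_2\epsilon_1\sigma, \tag{4.2}
$$
where $C_2$ does not depend on $\epsilon_1$.

Let $\rho(0)=R/2$, and let $\rho$ increase linearly by $2^J$ over each top interval of phase $J$. Our curves are $t\mapsto\rho(t)v$, with $v$ uniform in $[-1,1]^d$. Write $\rho_J$ for the value of $\rho$ at the start of phase $J$.

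If $J>J_0$, then $\tau=R^2/\sigma$, and the preceding phase alone gives
$$
\rho_J\ge n2^{J_0}2^{\nu(J-1-J_0)}\ge\sqrt{\epsilon_1}\,R\,2^{\nu(J-1-J_0)}.
$$
We have $2^{\nu d}=4^{\bar\alpha-1}$ and $4^{-J_0}\ge n/(4\tau)$. So (2.1) shows that, in every phase,
$$
\rho_J^d\,g(4^{-J})\ge cR^dg(\sigma/\tau)=c\,\mathcal E/\sigma, \tag{4.3}
$$
with $c$ depending on $\epsilon_1$.

**Step 2. Refinement along one curve.** Divide each top interval repeatedly into four equal parts. The resulting intervals of length $4^j$ have *scale* $j$. Fix $v$. To an interval $(s,t]$ of scale $j$, attach the block whose cube has scale $j$ and contains $\rho(s)v$. During this interval, the curve moves by at most $2^j$ in the sup norm.

Let $\kappa=1/(2d+2)$. An interval $I'$ of scale $j'$ in phase $J'$ is an *obstacle* if $j'>\kappa J'$ and its block is bad. Such an obstacle *splits* every interval of scale $j\ge j'$ that lies within distance $4^j$ of $I'$.

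The family of split intervals is finite and closed under taking parents. Hence the maximal unsplit intervals, which we call *leaves*, partition $(0,t_*]$. They have three properties.

*(i) The number of leaves is at most $n_*+15\sum(J'-j'+2)$, where the sum is over obstacles.* Phase $J-1$ has length greater than $4^J$. So an obstacle in phase $J'$ splits intervals only in phases $J\le J'+1$. It splits at most five intervals at each scale from $j'$ to $J'+1$, and each split adds three leaves.

*(ii) A leaf in phase $J$ has scale $j>\kappa J-2$. If $j>\kappa J$, its block is not bad.* The first statement is clear for a top interval. Otherwise, the parent of the leaf is split by an obstacle in a phase $J'\ge J-1$, so $j+1>\kappa(J-1)$. The second statement holds because an obstacle splits itself.

*(iii) The scales of adjacent leaves differ by at most one.* Suppose that a leaf $I_1$ of scale $j$ touches a leaf $I_2$ of scale at least $j+2$. Adjacent top intervals differ in scale by at most one, so $I_1$ is not a top interval. Its parent is split by some obstacle $I'$, and $\operatorname{dist}(I_2,I')\le2\cdot4^{j+1}$. Then $I'$ splits $I_2$, which is a contradiction.

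For a block $b$ whose interval has scale $j>\kappa J-2$ and lies in phase $J$, define
$$
c_b:=\begin{cases}15C_1(J-j+2)\,\mathbf 1\{D_b>0\},&j>\kappa J,\\ D_b,&j\le\kappa J.\end{cases}
$$
All these scales are at least $j_*$, since $J_0$ is large. Let $\Gamma(v)$ be the sum of $c_b$ over all such blocks attached to the curve.

Call $v$ *admissible* if $U(t_*,\cdot)$ has level $a$ on every cube of scale between $1$ and $J_1$ that contains $\rho(t_*)v$.

By (iii) and the bound on the speed of the curve, if a leaf has cube $B$, then the cube of the next leaf lies in $7B$. After the last leaf, use the cube of the same scale that contains $\rho(t_*)v$. We can therefore apply Lemma 4.2 to the leaves in reverse order. For admissible $v$, properties (i) and (ii) show that
$$
W_T(\cdot)\text{ has level }a\,e^{-C_1n_*-\Gamma(v)}\text{ on a cube of scale at most }J_0\text{ containing }Rv/2. \tag{4.4}
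$$

**Step 3. The average cost.** Let $\mu_b$ be the probability, over $v$, that $b$ is attached to the curve. The average of $\Gamma(v)$ is $\bar\Gamma=\sum_b\mu_bc_b$. For a small constant $\eta>0$, set
$$
\theta:=\eta\min_J\rho_J^d\,g(4^{-J}).
$$
For a block of scale $j$ in phase $J$, we have $\mu_b\le(2^j/\rho_J)^d$. By (2.1),
$$
\theta\mu_b\le\eta2^{jd}g(4^{-J})\le\eta\min\{4^{j-J}A_j,\ 2^{jd}4^{-J}\}. \tag{4.5}
$$

Fix a top interval in phase $J$, and let $\Gamma'$ be its contribution to $\bar\Gamma$. Its blocks of scale $j$ fall into $K_0^d$ classes, each consisting of independent blocks. Give each of these classes the exponent $r_j=2K_0^d(J-j+1)^2$. The reciprocals of all the exponents sum to less than one. By Hölder's inequality,
$$
\log\mathbb Ee^{\theta\Gamma'}\le\sum_b\frac1{r_j}\,\mathbb E\big[e^{r_j\theta\mu_bc_b}-1\big], \tag{4.6}
$$
where $j$ denotes the scale of $b$.

Suppose that $j>\kappa J$. By (4.5), for small $\eta$,
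$$
r_j\theta\mu_bc_b\le C\eta(J-j+2)^34^{j-J}A_j\le c_2A_j.
$$
Using $e^x-1\le xe^x$ and Lemma 4.1(a), the term of $b$ in (4.6) is at most $C\theta\mu_bJe^{-c_2A_j}$.

Suppose that $j\le\kappa J$. By (4.5), $y_b:=r_j\theta\mu_bV_j\le C\eta J^22^{-J}\le1$. Convexity gives
$$
e^{y_bD_b/V_j}-1\le y_be^{D_b/V_j}\mathbf 1\{D_b>0\}.
$$
By the Cauchy–Schwarz inequality and Lemma 4.1(a), the term of $b$ is at most $C\theta\mu_bV_je^{-c_2A_j}$.

The numbers $\mu_b$ at scale $j$ sum to $4^{J-j}$. Since $A_j\ge c2^{\gamma j}$, for large $J_0$ we obtain
$$
\log\mathbb Ee^{\theta\Gamma'}\le C\theta\sum_{\kappa J-2<j\le J}4^JJV_je^{-c_2A_j}\le\theta .
$$
Different top intervals are independent. By Markov's inequality and (4.3),
$$
\mathbb P(\bar\Gamma>n_*+\epsilon_1\sigma)\le e^{-\theta\epsilon_1\sigma}\le e^{-c\mathcal E}. \tag{4.7}
$$

**Step 4. Conclusion.** If $\tau=T$, then $U(t_*,\cdot)\equiv1$, and every $v$ is admissible.

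Suppose that $\tau<T$. Let $\rho_*=\rho(t_*)\ge2^{J_1}$ and $\zeta'=\zeta/(1+\epsilon_1)$. By (4.1), $\rho_*^{\zeta'}\ge R^\zeta\sigma^{2\alpha}\ge\mathcal E$. By Lemma 4.1(b), except with probability $e^{-c\mathcal E}$, at most $\epsilon(5\rho_*)^d$ sites of $\Lambda_{2\rho_*}$ satisfy $U(t_*,y)<a$.

In a cube that violates admissibility, at least a quarter of the sites are of this kind. The maximal such cubes are disjoint, so their total volume is at most $4\epsilon(5\rho_*)^d\le(2\rho_*)^d/4$. Thus at least three quarters of all $v$ are admissible.

Also, at least three quarters of all $v$ satisfy $\Gamma(v)\le4\bar\Gamma$. By (4.2), we can fix $\epsilon_1$ so small that, for large $N_0$,
$$
\log(1/a)+C_1n_*+4(n_*+\epsilon_1\sigma)\le\epsilon_0\sigma.
$$
By (4.7), except with probability $2e^{-c\mathcal E}$, the level in (4.4) is then at least $e^{-\epsilon_0\sigma}$ for at least half of all $v$.

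The corresponding cubes lie in $[-R,R]^d$ and cover a volume of at least $R^d/2$. The maximal ones are disjoint, and in each of them at least a quarter of the sites satisfy $W_T(x)\ge e^{-\epsilon_0\sigma}$. This gives $R^d/8$ sites. The factor $2$ in the probability is absorbed using (2.2). $\square$

### 4.3. A bound that holds at the critical point

We return to the unmodified environment and assume only weak disorder. For $w\in\mathbb N$, let $W_n^{[w]}$ be the contribution to $W_n$ of the paths that stay in $\Lambda_w$. It is a positive supermartingale.

**Proposition 4.4.** *For all large $w$ and all $T\in\mathbb N$, with $k=\lceil56T/w^2\rceil$,*
$$
\mathbb P\big(W_T^{[w]}\le e^{-2k}w^{-(2d+4)k}\big)\le3e^{-k}.
$$

*Proof.* Let $r(x)=w-|x|_\infty$, and let $r_0$ be a large integer constant. Starting at $(0,0)$, we make a sequence of moves. Each move ends at a stopping time and has a weight $G$. Suppose that the current point is $(t,x)$, and write $r=r(x)$.

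If $r<r_0$, follow a fixed path of at most $2dr_0$ steps in $\Lambda_w$ to a site $y$ with $r(y)\ge2r_0$. Let $G$ be the weight of this path, including its random walk probability. This move counts as a success.

If $r\ge r_0$, let $M_n(y)$ be the contribution to $Z_{t,t+n}(x,y)$ of the paths that stay in $x+\Lambda_{r/2}$. Stop at the first $n$ with $\sum_yM_n(y)<1/r$, or at $n=r^2$ if that comes first. The move is a success if $n=r^2$ and the target set
$$
\{y:\ r(y)\ge\min(9r/8,\,7w/8)\}
$$
has $M_n$-mass at least $1/r$. After a success, move to the heaviest site $y$ of the target set. After a failure, move to the heaviest site $y$ overall. In both cases $G=M_n(y)$.

*Failures are rare.* Move each coordinate of $x$ towards zero by $\min(|x_i|,r/4)$. The cube of radius $r/8$ about the resulting point lies in the target set. After centering at $x$ and rescaling by $r$, it contains one of a fixed finite family of open cubes.

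By Proposition 2.1(b) and $W_\infty>0$, the $M_{r^2}$-mass of the target therefore exceeds $r^{-1/2}$ with probability tending to one as $r\to\infty$, uniformly in $x$ and $w$. The total mass is a supermartingale, so once it is below $1/r$, it returns to $r^{-1/2}$ with conditional probability at most $r^{-1/2}$.

Hence, for large $r_0$, every move fails with conditional probability at most $(2e)^{-14}$. Except with probability $e^{-k}$, at most $k/14$ of the first $k$ moves fail.

*Enough time passes.* Call a success *long* if it starts with $r\ge w/2$, and *short* otherwise. A short success multiplies $r$ by at least $9/8$. Any other move multiplies it by at least $1/2$. Also, $r$ starts at its maximum value $w$, and $(9/8)^6>2$.

So among the first $k$ moves, the number of short successes is at most six times the number of other moves. If there are at most $k/14$ failures, there are therefore at least $k/14$ long successes. Together they last at least $kw^2/56\ge T$.

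*The weights are not too small.* When $r\ge r_0$, a success has $G\ge r^{-1}(r+1)^{-d}$. For a failure, some site carries at least this much mass one step before the stopping time. Thus
$$
G\ge(2dr)^{-1}(r+1)^{-d}\min\xi,
$$
where the minimum is over $(t,t+r^2]\times(x+\Lambda_{r/2})$. It follows that for large $w$, the conditional mean of $1/G$ is at most $w^{2d+4}$ for every move. Except with probability $e^{-k}$, the product of the first $k$ weights is at least $e^{-k}w^{-(2d+4)k}$.

Outside these two exceptional events, $\sup_{n\ge T}W_n^{[w]}\ge e^{-k}w^{-(2d+4)k}$. By the maximal inequality for supermartingales, $\sup_{n\ge T}W_n^{[w]}<e^kW_T^{[w]}$ except with probability $e^{-k}$. $\square$

## 5. Proof of the main results

We prove the finite-size estimate first, and then pass to the rate function.

*Proof of Theorem 1.2.* Assume first that $T<\infty$.

**Lower bound.** Suppose that $R\le T$, and let $\delta=4(d+1)^2\sigma/(c_1\tau)$. By (2.2), $\delta$ is small if $c_0$ is small and $N_0$ is large. Take $m\le\delta^{-1/2}$ from Proposition 3.3. Then $m\le R$ and $m\le1/\delta\le\tau/(4d+4)$. So there is a multiple $t$ of $m$ with
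$$
\frac\tau{4d+4}\le t\le\frac\tau{2d+2}.
$$
Both $t\Delta(m,g(\delta))$ and $R^2/(2t)$ are at least $(d+1)\sigma$. Since $\sigma=s+\log R$, condition (3.1) holds for large $R$. Lemma 3.1, (2.1) and (2.2) give $-\log\mathbb P(\mathcal L)\le C\mathcal E$.

If $R>T$, cover $\Lambda_R$ by at most $(CR/T)^d$ translates of $\Lambda_T$. The quantities $\sigma$ and $\tau=T$ are the same for both boxes. The Harris inequality reduces the claim to the previous case.

**Upper bound.** We prove this for all $-1\le s\le c_0N$. If $s\ge\log N$, then $\sigma\le2s$, and Proposition 4.3 with $\epsilon_0=1/4$ gives the result.

Suppose that $s<\log N$. As in entropic repulsion for the free field [BDZ95], we show that local fluctuations cross the wall unless the interface is already low.

Choose $u>1$ with $\mathbb P(\xi\ge u)>0$, and an even $r$ with $u^r\mathsf P_r(0)\ge e$. Then
$$
\pi:=\mathbb P(Z_{0,r}(0,0)\ge e)\in(0,1/e].
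$$
Set $\epsilon_0=1/(4\log(1/\pi))$, $i=\lceil2\epsilon_0\log N\rceil+2$ and $k=ir$. By independence,
$$
\mathbb P(Z_{0,k}(y,y)\ge e^i)\ge\pi^i\ge\pi^3N^{-1/2}.
$$

Apply Proposition 4.3 to the environment after time $k$, noting that $\mathcal E(R,T-k,\sigma)\ge\mathcal E(R,T,\sigma)$. Except with probability $e^{-c\mathcal E}$, at least $R^d/8$ sites $y\in\Lambda_R$ satisfy $Z_{k,T}(y)\ge N^{-2\epsilon_0}$. Among them, select $cR^d/k^d$ sites at mutual distance greater than $2k$.

On $\mathcal L$, none of the selected sites can satisfy $Z_{0,k}(y,y)\ge e^i$. These events are independent of each other and of the selection. For large $N$ we get
$$
\mathbb P(\mathcal L)\le e^{-c\mathcal E}+\exp(-R^dN^{-2/3}).
$$
In this case $\mathcal E\le R^d\sigma^2/\tau\le4R^d(\log N)^2/N$, so the upper bound follows.

**The case $T=\infty$.** Since $W_T(x)\to W_\infty(x)$ almost surely,
$$
\limsup_{T\to\infty}\mathbb P(\mathcal L(R,T,s))\le\mathbb P(\mathcal L(R,\infty,s))\le\liminf_{T\to\infty}\mathbb P(\mathcal L(R,T,s-1)).
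$$
The bounds above are uniform in $T$. Replacing $s$ by $s-1$ changes $\mathcal E$ by a bounded factor, which completes the proof. $\square$

*Proof of Theorem 1.1.* Let $I(R,T,s)=-|\Lambda_R|^{-1}\log\mathbb P(\mathcal L(R,T,s))$, which is finite for $s\le\delta_0T$. Covering a large box by smaller ones and using the Harris inequality gives
$$
I(T,s):=\lim_{R\to\infty}I(R,T,s)=\inf_RI(R,T,s).
$$
If $Z_{0,T}(\cdot)\le e^{-s}$ on $\Lambda_R$ and $Z_{T,T+T'}(\cdot)\le e^{-s'}$ on $\Lambda_{R+T}$, then $\mathcal L(R,T+T',s+s')$ occurs. These two events are independent, so
$$
I(T+T',s+s')\le I(T,s)+I(T',s').
$$
By Fekete's lemma, $\Phi(\delta)$ exists and equals $\inf_{R,T}I(R,T,\delta T)/T$. Taking $T'=T$ gives midpoint convexity. Since $\Phi$ is finite and non-decreasing, it is convex.

If $p>1+2/d$, apply Theorem 1.2 with $s=\delta T$. Letting $R\to\infty$ and then $T\to\infty$ gives $\Phi(\delta)\asymp\varphi(\delta)$ for small $\delta$.

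It remains to treat $p=1+2/d$, for which $\alpha=1+d/2$. Partition functions confined to disjoint translates of $\Lambda_w$ are independent. By Proposition 4.4,
$$
\Phi(\delta)\ge\frac{56}{w^2(2w+1)^d}\qquad\text{whenever}\qquad\delta>\frac{56\,(2+(2d+4)\log w)}{w^2}.
$$
Thus $\Phi(\delta)\ge c\,(\delta/\log(1/\delta))^{1+d/2}$ for small $\delta$.

For the other direction, suppose that $\delta<\Delta(m,\lambda)$. Condition (3.1) holds with $t=T$, $R=T^2$ and $s=\delta T$, for all large multiples $T$ of $m$. Lemma 3.1 then gives $\Phi(\delta)\le C\Psi(\lambda)=C\lambda^p$. By Proposition 3.4, for large $i$,
$$
\Phi(\delta)\le Cu^{-ip}\qquad\text{whenever}\qquad\delta<c\,i^{-d-1}u^{i(1-p')}.
$$
Hence $\liminf_{\delta\downarrow0}\log\Phi(\delta)/\log\delta\ge p/(p'-1)$. Letting $p'\downarrow p$ identifies the exponent.

In both cases, positivity of $\Phi$ follows from the lower bound near zero and monotonicity. $\square$

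## Appendix A. Proof of Lemma 2.2

*Part (a).* By Proposition 2.1(a),
$$
\mathbb E\psi(\lambda W_n)\le\lambda^2+C\lambda^p\Big(\int_\lambda^1u^{1-p}\,du+\int_1^\infty u^{-p}\,du\Big)\le C\Psi(\lambda).
$$

*Part (b).* For $|y|\le cn$, Proposition 2.1(c) gives $\|Z_{0,n}(0,y)\|_q\le C\mathsf P_n(y)$.

For $|y|>cn$, the $L^1$ norm of $Z_{0,n}(0,y)$ is $\mathsf P_n(y)\le Ce^{-c'n}$. For $q'\in(q,p)$, its $L^{q'}$ norm is at most $\sup_n\|W_n\|_{q'}<\infty$. By Hölder's inequality, its $L^q$ norm is exponentially small in $n$. At most $(2n+1)^d$ sites contribute, and $\sup_y\mathsf P_n(y)\le Cn^{-d/2}$. Both bounds follow.

*Part (c).* In the stated range, $\mathsf P_n(y)\ge cn^{-d/2}$ by the local central limit theorem. Since $\inf_rW_r>0$ almost surely, we can choose $a'>0$ such that each of $W_r$, $W_r'$ and $\xi$ is below $a'$ with probability at most $\epsilon/4$, uniformly in $r$.

By Proposition 2.1(c), for a suitable $r$ and all large $n$,
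$$
\mathbb P\big(|W_n^y-W_rW_r'|>a'^2/2\big)\le\epsilon/4.
$$
Outside these four events, $Z_{0,n}(0,y)\ge\frac12ca'^3n^{-d/2}$. $\square$
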